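# Units of Habiro rings and the line bundles attached to $K_3$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Habiro conjectured that the only units of $\mathcal H=\varprojlim\mathbb Z[q]/(q;q)_n$ are the elements $\pm q^i$. We disprove this and show that $\mathcal H^\times\cong\{\pm1\}\times\mathbb Z^{\mathbb N}$. We also prove a reflection formula for the units of the Habiro ring $\mathcal H_R$ of any number field $K$. It implies that the map $K_3(K)\to\operatorname{Pic}(\mathcal H_R)$ of Garoufalidis, Scholze, Wheeler and Zagier has infinite image whenever $K$ is neither totally real nor CM, and finite kernel whenever $K$ has no CM subfield.

## 1. Introduction

### Habiro's conjecture

The Habiro ring
$$\mathcal H=\varprojlim_n\ \mathbb Z[q]/\big((1-q)(1-q^2)\cdots(1-q^n)\big)$$
is the target of the unified quantum invariants of integral homology spheres. Its elements have Taylor expansions at all roots of unity, and each is determined by its expansion at $q=1$ [Ha, Theorem 5.2].

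Habiro observed that $q$ is invertible and conjectured that $\mathcal H^\times=\{\pm q^i:i\in\mathbb Z\}$ [Ha, Proposition 7.1 and Conjecture 7.2]. He noted that the analogous statement fails for some completions that omit infinitely many roots of unity. I know of no later progress on the conjecture.

Let $\mathcal S$ be the group of $f\in\mathcal H^\times$ with $f(1)=1$ and $f(q^{-1})=f(q)$.

**Theorem A.** *Habiro's conjecture is false. More precisely:*

1. *$\mathcal H^\times=\{\pm1\}\times q^{\mathbb Z}\times\mathcal S$.*
2. *For all $m,k\ge1$, the image of $\mathcal S$ in $(\mathbb Z[q]/\Phi_m(q)^k)^\times$ has finite index in the subgroup fixed by $q\mapsto q^{-1}$. In particular, the values of $\mathcal H^\times$ at any root of unity $\zeta$ have finite index in $\mathbb Z[\zeta]^\times$.*
3. *$\mathcal S$ is isomorphic to the countable product $\mathbb Z^{\mathbb N}$. In particular, it is uncountable.*

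### Line bundles attached to $K_3$

Let $K$ be a number field, let $\Delta$ be a positive multiple of $6\operatorname{disc}K$, and put $R=O_K[1/\Delta]$. Garoufalidis, Scholze, Wheeler and Zagier [GSWZ] define a Habiro ring $\mathcal H_R$ and an invertible module $\mathcal H_{R,\xi}$ for each $\xi\in K_3(K)$. These modules contain the series of perturbative complex Chern–Simons theory. They give a homomorphism
$$\rho:K_3(K)\longrightarrow\operatorname{Pic}(\mathcal H_R).$$

The modules are described in [GSWZ, §1.5] as not necessarily free. Wagner [Wag, §1.1] presents $\rho$ as a main motivation for Habiro cohomology, and notes that it becomes trivial after $(q-1)$-completion. Bouis and Gazda [BG] construct a related regulator in weight one. I know of no earlier proof that the image of $\rho$ is infinite, or even non-zero, for any field.

Let $K_0$ be the largest subfield of $K$ that is totally real or CM. A bar denotes its complex conjugation.

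**Theorem B.** *Let $F\in R[[q-1]]$ be the expansion at $q=1$ of a unit of $\mathcal H_R$, and put $G=F/F(1)$. Then $G\in K_0[[q-1]]$, and $\overline G(q^{-1})=q^aG(q)$ for some $a\in\mathbb Q$.*

**Theorem C.** *If $\rho(\xi)$ has finite order, then $\xi\otimes1$ lies in the image of $K_3(K_0)\otimes\mathbb Q$. Consequently:*

1. *The image of $\rho$ has rank at least $r_2(K)-r_2(K_0)$. This is positive unless $K$ is totally real or CM.*
2. *If $K$ has no CM subfield, for instance if $K$ has a real embedding, then $\rho$ has finite kernel.*

For example, the knot $5_2$ gives a class in $K_3$ of the cubic field of discriminant $-23$. This class has infinite order because the hyperbolic volume is non-zero. So no positive tensor power of its module is free.

Theorem C does not decide what happens for torsion classes, or for classes that come from CM fields, such as that of the figure-eight knot.

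### Method and credit

The strategy comes from Panraksa's work on integer group determinants of $C_p\times C_p$ [P]. To decide whether unit multiples of prescribed character values glue to an element of a group ring, he uses Kummer's logarithmic coordinates in two ways.

* The coordinates of a circular unit are Bernoulli numbers times polynomials in its exponent, so they can be prescribed by interpolation.
* The odd coordinates of a global unit vanish beyond degree one, and this obstructs gluing.

We apply both ideas to the gluing conditions of Habiro rings. Section 2 performs the interpolation at all roots of unity at once. Section 3 extends the vanishing of odd coordinates to arbitrary number fields, where units need not be real up to roots of unity.

The building blocks in Section 2 are versions of Hoechsmann's group ring units [Ho]. The moment conditions there are related to the simultaneous Kummer congruences of Sprang and Naumann [SN]. The use of reciprocity in Lemma 3.3 follows a standard pattern in Iwasawa theory. Lemma 3.4 combines the Baker–Brumer theorem with the Artin–Weil argument on infinity types of Hecke characters.

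## 2. Proof of Theorem A

### 2.1. Odd coordinates: part (1)

Let $f\in\mathcal H^\times$ and write $\log(f(e^T)/f(1))=\sum_{j\ge1}c_jT^j$. Then $f(1)=\pm1$ and $c_1\in\mathbb Z$. After dividing by $\pm q^{c_1}$, we may assume that $f(1)=1$ and $c_1=0$.

Let $j\ge3$ be odd and let $p\ge j+2$ be prime. Identify $\mathbb Z[\zeta_p]/p$ with $\mathbb F_p[T]/T^{p-1}$ by $\zeta_p\mapsto e^T$. The unit $f(\zeta_p)$ then reduces to $f(e^T)$. This unit is a power of $\zeta_p$ times a real unit [Was, Proposition 1.5], and complex conjugation sends $T$ to $-T$. Hence $c_j\equiv0\pmod p$, as in [P, Lemma 3.1].

This holds for all large $p$, so $c_j=0$. Thus $f(e^T)$ is even. Since the expansion at $1$ determines $f$, we get $f\in\mathcal S$. The product is direct because $\pm q^i\in\mathcal S$ forces $\pm q^i=1$. ∎

### 2.2. Construction of units

Put $A_N=\mathbb Z[q]/(q^{N!}-1)^N$, so that $\mathcal H=\varprojlim A_N$. Let $P_N$ be the multiplicative monoid of positive integers prime to $N!$. Let $I_N$ be the augmentation ideal of the monoid ring $\mathbb Z[P_N]$.

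Let $J_N\subset I_N$ be the set of $\sum n_a[a]$ such that
$$\sum_{a\equiv r\ (\mathrm{mod}\ N!)}n_aa^j=0\qquad\text{for all }r\text{ and all }0\le j<N.\tag{2.1}$$
This is an ideal. Indeed, it is the common kernel of the ring maps $\mathbb Z[P_N]\to\mathbb Z[(\mathbb Z/N!)^\times]$ given by $[a]\mapsto a^j[a\bmod N!]$ for $0\le j<N$.

For $\lambda=\sum n_a[a]\in I_N$, put
$$u_\lambda(q)=\prod_a(1-q^a)^{n_a}.$$
This rational function has no zero or pole at an $N!$-th root of unity. It therefore defines an element of $(A_N\otimes\mathbb Q)^\times$.

The ideal $I_N^2$ is additively generated by the elements $([a]-[1])([b]-[1])$. Hence
$$\prod_a a^{n_a}=1\qquad\text{for }\lambda\in I_N^2.\tag{2.2}$$

We use the following expansions, in which $\eta\ne1$ is a root of unity:
$$\log\frac{e^T-1}{T}=\frac T2+\sum_{j\ge2}\frac{B_j}{j\cdot j!}T^j,\qquad
\log\frac{1-\eta e^T}{1-\eta}=-\sum_{j\ge1}\operatorname{Li}_{1-j}(\eta)\frac{T^j}{j!}.\tag{2.3}$$

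**Lemma 2.1.** *If $\lambda\in I_N^2$, then $u_\lambda\in A_N^\times$. If also $\lambda\in J_N$, then $u_\lambda=1$ in $A_N$.*

*Proof.* The ring $A_N$ is a finite free $\mathbb Z$-module. For the first claim it therefore suffices to show that $u_\lambda$ is a unit of $A_N\otimes\mathbb Z_{(\ell)}$ for every prime $\ell$. Put $s_a=1+q+\dots+q^{a-1}$. By (2.2),
$$u_\lambda=\prod s_a^{n_a}=\prod(s_a/a)^{n_a}.$$
In any residue field, $q$ maps to an $N!$-th root of unity $t$. For $a\in P_N$ we have $s_a(t)\neq0$ if $t\ne1$, and $s_a(1)=a$.

If $\ell\le N$, then $\ell\nmid a$, so every $s_a$ is a unit.

If $\ell>N$, then
$$A_N\otimes\mathbb Z_{(\ell)}=\mathbb Z_{(\ell)}[q]/(q-1)^N\ \times\ \mathbb Z_{(\ell)}[q]/s_{N!}^N .$$
In the second factor $t\neq1$, so $s_a$ is a unit. In the first factor,
$$\frac{s_a}{a}=\sum_{j=0}^{N-1}\frac1{j+1}\binom{a-1}{j}(q-1)^j$$
has $\ell$-integral coefficients and constant term $1$, so it is a unit. This proves the first claim.

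Now let $\lambda\in I_N^2\cap J_N$ and $\zeta^{N!}=1$. We have $u_\lambda(\zeta)=1$. For $\zeta\ne1$ this follows from (2.1) with $j=0$, and for $\zeta=1$ it is (2.2). By (2.3), the coefficient of $T^j$ in $\log u_\lambda(\zeta e^T)$ has the form $\sum n_aa^j\beta_j(\zeta^a)$ for a function $\beta_j$ on roots of unity. By (2.1), it vanishes for $1\le j<N$. So $u_\lambda-1$ vanishes to order at least $N$ at every such $\zeta$. ∎

The next lemma lets us avoid one more prime without changing the moments.

**Lemma 2.2.** *We have $I_N=I_{N+1}+J_N$.*

*Proof.* Since $J_N\subset I_N$, it suffices to show that $\mathbb Z[P_N]=\mathbb Z[P_{N+1}]+J_N$. If $N+1$ is composite, then $P_{N+1}=P_N$.

Suppose that $p=N+1$ is prime and that $a\in P_N$ is divisible by $p$. The $N$-th finite difference of a polynomial of degree less than $N$ vanishes. Hence
$$[a]\equiv\sum_{i=1}^{N}(-1)^{i-1}\binom Ni\,[a+i\cdot N!]\pmod{J_N}.$$
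For $1\le i\le p-1$, the integer $a+i\cdot N!$ is prime to both $N!$ and $p$. ∎

**Proposition 2.3.** *For $\alpha,\beta\in I_N$, the unit $u_{\alpha\beta}\in A_N^\times$ lifts to $\mathcal H^\times$.*

*Proof.* Put $\alpha_N=\alpha$ and $\beta_N=\beta$. By Lemma 2.2, choose successively $\alpha_{n+1},\beta_{n+1}\in I_{n+1}$ congruent to $\alpha_n,\beta_n$ modulo $J_n$. Then
$$\alpha_{n+1}\beta_{n+1}-\alpha_n\beta_n\in I_nJ_n\subset I_n^2\cap J_n .$$
By Lemma 2.1, the elements $u_{\alpha_n\beta_n}\in A_n^\times$ are compatible. They define an element of $\varprojlim A_n^\times=\mathcal H^\times$. ∎

**A counterexample.** Take $N=3$, $\alpha=[5]-[1]$ and $\beta=[7]-[1]$. We obtain a unit $f\equiv\Phi_{35}(q)\pmod{(q^6-1)^3}$. By (2.3),
$$\log f(e^T)=12\,T+48\,T^2+O(T^3).$$
So $f$ is not of the form $\pm q^i$.

### 2.3. Finite index: part (2)

Let $\zeta=e^{2\pi i/m}$, and let $\sigma_a$ be the automorphism $\zeta\mapsto\zeta^a$. Let $\mathcal G$ be the group of units of $\mathbb Z[q]/\Phi_m^k$ fixed by $q\mapsto q^{-1}$. It is finitely generated, by Dirichlet's unit theorem and the filtration by powers of $\Phi_m$.

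For $u\in\mathcal G$, write $\log(u(\zeta e^T)/u(\zeta))\equiv\sum_{1\le j<k}c_j(u)T^j\pmod{T^k}$. The map $u\mapsto(u(\zeta),c_1(u),\dots,c_{k-1}(u))$ is a homomorphism with finite kernel into $Y=\bigoplus_{0\le j<k}Y_j$, where
$$Y_0=\mathbb Z[\zeta]^\times\otimes\mathbb Q,\qquad Y_j=\{x\in\mathbb Q(\zeta):\bar x=(-1)^jx\}\quad(j\ge1).$$
It suffices to show that the image of $\mathcal S$ spans $Y\otimes\mathbb C$.

For positive $a$ prime to $m$, the substitution $q\mapsto q^a$ preserves $\mathcal S$ and acts on $Y_j$ as $a^j\sigma_a$. By the unit theorem and the normal basis theorem, $Y\otimes\mathbb C$ is a direct sum of lines $Y_{\chi,j}$. Here $\chi$ is a character modulo $m$ with $\chi(-1)=(-1)^j$, and $(\chi,j)\ne(1,0)$.

The eigencharacters $a\mapsto\chi(a)a^j$ of these lines are distinct. So it suffices to find, for each line, an element of $\mathcal S$ with non-zero projection to it.

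Fix $(\chi,j)$. Let $r$ be the conductor of $\chi$, and put $b=m/r$ and $\eta=\zeta^b$. Choose $N\ge\max(m,k)$ and $a\in P_N$ with $\chi(a)a^j\ne1$. By Proposition 2.3, the unit $u_{([a]-[1])^2}\in A_N^\times$ has a lift $\pm q^nf$ with $f\in\mathcal S$. Put $g(q)=f(q^b)\in\mathcal S$.

If $r=1$, then $j\ge2$ is even, and (2.3) gives the non-zero rational number
$$c_j(g)=(a^j-1)^2\,b^j\frac{B_j}{j\cdot j!}.$$

Suppose $r>1$. If $j\geq1$, apply $x\mapsto\sum_{t\in(\mathbb Z/m)^\times}\bar\chi(t)\sigma_tx$ to $c_j(g)$. If $j=0$, apply $x\mapsto\sum_t\bar\chi(t)\log|\sigma_tx|$ to $g(\zeta)$. This functional kills the other lines in $Y_j\otimes\mathbb C$, as well as the contribution of $\pm q^n$. Regard $\chi$ as a primitive character modulo $r$. By (2.3), the result is a non-zero multiple of
$$(\chi(a)a^j-1)^2\sum_{t\in(\mathbb Z/r)^\times}\bar\chi(t)\operatorname{Li}_{1-j}(\eta^t)=(\chi(a)a^j-1)^2\,\tau(\bar\chi)\,L(1-j,\chi),$$
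where $\tau$ is the Gauss sum. This is non-zero because $\chi$ is primitive and non-trivial, with $\chi(-1)=(-1)^j$. ∎

### 2.4. The group structure: part (3)

For $N\ge2$, let $S_N$ be the image of $\mathcal S$ in $A_N^\times$, and put $M=N!$. The group $A_N^\times$ is finitely generated, since both $(\mathbb Z[q]/(q^M-1))^\times$ and $1+(q^M-1)A_N$ are.

Let $u\in S_N$ have finite order. By Higman's theorem, the torsion units of $\mathbb Z[q]/(q^M-1)$ are the $\pm q^i$. Since $u(1)=1$, we can write $u=q^i+(q^M-1)g$. Finite order forces $0=u'(1)=i+Mg(1)$, so $M\mid i$. Thus $u$ lies in the torsion-free group $1+(q^M-1)A_N$, and $u=1$.

So each $S_N$ is free of finite rank, and the surjections $S_{N+1}\to S_N$ split. The ranks are unbounded by part (2). Since $\mathcal S$ is closed in $\mathcal H^\times$, we conclude that $\mathcal S=\varprojlim S_N\cong\mathbb Z^{\mathbb N}$. ∎

## 3. A reflection formula

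Let $L$ be a totally complex Galois number field of degree $d$. In this section $\Delta$ is any positive integer, and $p\nmid2\Delta$ is a prime that splits completely in $L$.

Fix primitive $p^n$-th roots of unity $z_n$ with $z_{n+1}^p=z_n$, and put $L_n=L(z_n)$. Then
$$\operatorname{Gal}(L_n/\mathbb Q)=\operatorname{Gal}(L/\mathbb Q)\times(\mathbb Z/p^n)^\times .$$
We write $\sigma_t$ for the elements of the second factor. Put
$$\mathcal O=O_L\otimes\mathbb Z_p\cong\mathbb Z_p^d,\qquad\mathcal A=\mathcal O[[q-1]],\qquad V_n=L_n\otimes\mathbb Q_p\cong\mathbb Q_p(z_n)^d .$$
Each $g\in\mathcal A$ has values $g(z_n)\in V_n$.

Call $F\in\mathcal A^\times$ **arithmetic** if, for every $n\ge0$,
$$F(z_n)\in O_{L_n}[1/\Delta]^\times\qquad\text{and}\qquad F'(z_n)\in L_n .$$

**Proposition 3.1.** *Let $F$ be arithmetic. There is $a\in\mathbb Q\cap\mathbb Z_p$ such that every complex conjugation $c\in\operatorname{Gal}(L/\mathbb Q)$, acting on coefficients, satisfies*
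$$(cF)(q^{-1})=\frac{cF(1)}{F(1)}\;q^aF(q).$$

### 3.1. Operators and cited results

Let $\theta=q\,\frac{d}{dq}$ and $(\phi g)(q)=g(q^p)$. Coleman's operators $\psi$ on $\mathcal A$ and $\mathcal N$ on $\mathcal A^\times$ are defined by
$$\phi\psi g=\frac1p\sum_{\eta^p=1}g(\eta q),\qquad\phi\mathcal NF=\prod_{\eta^p=1}F(\eta q);$$
see [CS, Chapter 2]. Since $\phi\mathcal NF\equiv F^p\pmod p$, we can define elements of $\mathcal A$ by
$$\partial F=\frac{\theta F}{F},\qquad\mathcal LF=\frac1p\log\frac{F^p}{\phi\mathcal NF}.$$
The definitions give $\psi\phi=1$, $\theta\phi=p\phi\theta$, and
$$\psi\mathcal LF=0,\qquad\partial\mathcal NF=\psi\partial F,\qquad\theta\mathcal LF=(1-\phi\psi)\partial F.\tag{3.1}$$
For $n\ge2$ they also give
$$(\phi\psi g)(z_n)=\tfrac1p\operatorname{Tr}_{V_n/V_{n-1}}g(z_n),\qquad(\phi\mathcal NF)(z_n)=\operatorname{N}_{V_n/V_{n-1}}F(z_n).\tag{3.2}$$

The ring $\Lambda=\mathbb Z_p[[\mathbb Z_p^\times]]$ acts on $\mathcal A$ through $(\sigma_tg)(q)=g(q^t)$. Evaluation at $z_n$ is $\Lambda$-linear. The ring $\Lambda$ is a product of $p-1$ factors, each isomorphic to $\Lambda_0=\mathbb Z_p[[1+p\mathbb Z_p]]$. By Weierstrass preparation, a non-zero element of a factor vanishes at only finitely many finite-order characters belonging to that factor.

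The map $\lambda\mapsto\lambda\cdot q$ identifies $\Lambda^d$ with $\mathcal D=\ker\psi\subset\mathcal A$ [CS, Chapter 3].

Let $U_n\subset V_n^\times$ be the group of principal units, and let $E_n$ be the closure of $O_{L_n}^\times\cap U_n$ in $U_n$. Let $U_\infty$ and $E_\infty$ be their inverse limits under the norm maps. We use four classical results.

**(R1) Coleman power series** ([Co]; [CS, Theorems 2.1.2 and 3.5.1]). For $v\in U_\infty$ there is a unique $C_v\in\mathcal A^\times$ with $C_v(z_n)=v_n$ for all $n\ge1$. It satisfies $\mathcal NC_v=C_v$. The map $U_\infty\to\mathcal D$, $v\mapsto\mathcal LC_v$, is $\Lambda$-linear. Its kernel and cokernel are finitely generated over $\mathbb Z_p$.

**(R2) Iwasawa's rank theorem** ([I2]; [NSW, §10.3]). The Galois group of the maximal abelian pro-$p$ extension of $\bigcup L_n$ unramified outside $p$ has $\Lambda_0$-rank $r_2(L_1)=(p-1)d/2$. By class field theory, $U_\infty/E_\infty$ embeds in this group [Was, Corollary 13.6].

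**(R3) Iwasawa's explicit reciprocity law** ([I1]; [dS, Chapter I, §4]). Let $u\in U_r$ and $v\in U_\infty$. The product, over the places above $p$, of the $p^r$-th power Hilbert symbols $(u,v_r)$ equals $z_r^{\pm e}$, where
$$e=p^{-r}\operatorname{Tr}_{V_r/\mathbb Q_p}\big(\log u\cdot\partial C_v(z_r)\big)\in\mathbb Z_p .$$
The sign depends only on the convention for the symbol.

**(R4) The Baker–Brumer theorem** [Br]. If $p$-adic logarithms of algebraic units are linearly independent over $\mathbb Q$, then they are linearly independent over $\overline{\mathbb Q}$.

Finally, let $W_n\subset V_n$ be the $\mathbb Q_p$-span of the logarithms of the units of $O_{L_n}$. Let $W_n^\perp$ be its orthogonal complement for the trace form. Both are $\Lambda$-submodules.

### 3.2. Three lemmas

The values of an arithmetic series need not be norm-compatible. The first lemma compares them with values that are.

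**Lemma 3.2.** *If $F$ is arithmetic, then $\lambda\,\mathcal LF=\mathcal LC_v$ for some non-zero-divisor $\lambda\in\Lambda$ and some $v\in E_\infty$.*

*Proof.* Consider the $\Lambda$-modules
$$M=\{g\in\mathcal D:g(z_n)\in W_n\text{ for all large }n\},\qquad M_0=\{\mathcal LC_v:v\in E_\infty\}.$$
By (3.2), $M_0\subset M$.

We check that $\mathcal LF\in M$. Each prime of $L$ dividing $\Delta$ has an open decomposition group in $\mathbb Z_p^\times$. So for large $n$, the group $\operatorname{Gal}(L_n/L_{n-1})$ fixes every prime of $L_n$ dividing $\Delta$. For such $n$, the element $F(z_n)^p/\operatorname{N}_{L_n/L_{n-1}}F(z_n)$ is a unit of $O_{L_n}$. Hence $\mathcal LF\in M$ by (3.2).

By (R1), $U_\infty$ has $\Lambda_0$-rank $(p-1)d$. By (R2), both $E_\infty$ and $M_0$ then have $\Lambda_0$-rank at least $(p-1)d/2$. It remains to show that $M$ has rank at most $d/2$ over each of the $p-1$ factors of $\Lambda$. This will make $M/M_0$ a torsion module.

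Let $g_k=\lambda_k\cdot q\in M$, for $1\le k\le s$, belong to one factor and be linearly independent over it. Some $s\times s$ minor of the vectors $\lambda_k\in\Lambda^d$ is non-zero. Take $n$ large, and let $\chi$ be a primitive character modulo $p^n$ belonging to this factor. Then the vectors $\chi(\lambda_k)\in\overline{\mathbb Q}_p^{\,d}$ are linearly independent, and $g_k(z_n)\in W_n$.

Consider the resolvent map
$$V_n\longrightarrow\overline{\mathbb Q}_p^{\,d},\qquad x\longmapsto\sum_{t\in(\mathbb Z/p^n)^\times}\chi(t)^{-1}\sigma_tx .$$
It sends $g_k(z_n)$ to $\chi(\lambda_k)$ times a non-zero Gauss sum. Its linear extension to $W_n\otimes\overline{\mathbb Q}_p$ factors through the $\chi$-component. That component therefore has dimension at least $s$.

By Dirichlet's theorem, $(O_{L_n}^\times\otimes\mathbb Q)\oplus\mathbb Q$ is the permutation representation of $\operatorname{Gal}(L_n/L)$ on the infinite places. Since $L$ is totally complex, this is a sum of $d/2$ copies of the regular representation. As $W_n$ is a quotient of $O_{L_n}^\times\otimes\mathbb Q_p$, we get $s\le d/2$. ∎

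**Lemma 3.3.** *If $F$ is arithmetic and $h=\theta\mathcal LF$, then $h(z_n)\in W_n^\perp$ for all large $n$.*

*Proof.* Take $\lambda$ and $v$ from Lemma 3.2. Let $r\ge n\ge2$ and $u\in O_{L_n}^\times\cap U_n$.

The element $v_r$ agrees with a global unit modulo $p^r$-th powers in $U_r$. The $p^r$-th power Hilbert symbol of two global units of $L_r$ is trivial at every place not above $p$. So Hilbert reciprocity and (R3) give
$$p^{-r}\operatorname{Tr}_{V_r/\mathbb Q_p}\big(\log u\cdot\partial C_v(z_r)\big)\in p^r\mathbb Z_p .$$
We have $\psi\partial C_v=\partial C_v$ by (3.1). Hence, by (3.2), the left side equals
$$p^{-n}\operatorname{Tr}_{V_n/\mathbb Q_p}\big(\log u\cdot\partial C_v(z_n)\big).$$
This does not depend on $r$, so it is zero. Thus $\partial C_v(z_n)\in W_n^\perp$. By (3.1) and (3.2), also $(\theta\mathcal LC_v)(z_n)\in W_n^\perp$.

Since $\theta\sigma_t=t\sigma_t\theta$, we have $\theta\mathcal LC_v=\lambda'h$. Here $\lambda'$ is the image of $\lambda$ under the automorphism $\sigma_t\mapsto t\sigma_t$ of $\Lambda$, so it is also a non-zero-divisor.

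Let $V_n'$ be the kernel of $\operatorname{Tr}_{V_n/V_{n-1}}$. It contains $h(z_n)$, because $\psi h=0$. Only primitive characters modulo $p^n$ occur in $V_n'$. So for large $n$, the element $\lambda'$ acts bijectively on $V_n'$, and hence on its stable subspace $V_n'\cap W_n^\perp$. Since $\lambda'h(z_n)$ lies in this subspace, so does $h(z_n)$. ∎

**Lemma 3.4.** *Let $x\in L_n\cap W_n^\perp$ have trace zero to $\mathbb Q$. Then $\tilde cx=-x$ for every complex conjugation $\tilde c\in\operatorname{Gal}(L_n/\mathbb Q)$.*

*Proof.* Embed $L_n$ in $\overline{\mathbb Q}_p$, and let $\tau$ run over $\operatorname{Gal}(L_n/\mathbb Q)$. Choose a $\mathbb Q$-basis $(b_i)$ of $L_n$ such that $\tau x=\sum_im_{i,\tau}b_i$ with all $m_{i,\tau}\in\mathbb Z$. For every global unit $u$,
$$0=\sum_\tau\tau(x)\log_p\tau(u)=\sum_ib_i\log_p\Big(\prod_\tau\tau(u)^{m_{i,\tau}}\Big).$$
By (R4), the map $L_n\otimes_{\mathbb Z}O_{L_n}^\times\to\overline{\mathbb Q}_p$ given by $b\otimes w\mapsto b\log_pw$ is injective. So each $\prod_\tau\tau(u)^{m_{i,\tau}}$ is a root of unity.

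Now use a complex embedding that induces $\tilde c$. We obtain $\sum_\tau m_{i,\tau}\log|\tau u|=0$ for every unit $u$. The infinite places correspond to the pairs $\{\tau,\tilde c\tau\}$. By Dirichlet's theorem, the product formula is the only linear relation among them that holds on all units. Hence $m_{i,\tau}+m_{i,\tilde c\tau}$ is independent of $\tau$.

It follows that $\tau x+\tilde c\tau x$ is independent of $\tau$. Its sum over all $\tau$ is $2\operatorname{Tr}x=0$. Therefore $x+\tilde cx=0$. ∎

### 3.3. Proof of Proposition 3.1

Put $g^*(q)=(cg)(q^{-1})$. This operation commutes with $\phi$ and $\psi$, and anticommutes with $\theta$. The element $\tilde c=(c,\sigma_{-1})$ is a complex conjugation of $L_n$, and $g^*(z_n)=\tilde c(g(z_n))$.

Let $h=\theta\mathcal LF=(1-\phi\psi)\partial F$. Since $F$ is arithmetic, (3.2) shows that $h(z_n)$ lies in $L_n$ and has trace zero for $n\geq2$. By Lemmas 3.3 and 3.4, $h+h^*$ vanishes at $z_n$ for all large $n$. Weierstrass preparation gives $h+h^*=0$. In other words,
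$$(1-\phi\psi)\mu=0,\qquad\text{where }\mu=\partial F+(\partial F)^*.$$

The series $\mathcal NF$ is again arithmetic. For $n\ge1$, the required conditions follow from (3.1) and (3.2). For $n=0$, they follow from
$$(\mathcal NF)(1)=\prod_{\eta^p=1}F(\eta),\qquad(\partial\mathcal NF)(1)=\frac1p\sum_{\eta^p=1}\partial F(\eta).$$
We may therefore apply the preceding paragraph to $\mathcal N^jF$. This gives $(1-\phi\psi)\psi^j\mu=0$ for all $j\ge0$, and so $\mu=\phi^j\psi^j\mu$. Then $\theta\mu\in p^j\mathcal A$ for every $j$, so $\mu$ is constant. Write $\mu=-a$, where
$$a=-\partial F(1)-c\,\partial F(1)\in L\cap\mathcal O .\tag{3.3}$$

The series $H=F^*/F$ satisfies $\partial H=a$, so $H=H(1)\,q^a$. The element $z_n^a=H(z_n)/H(1)$ of $V_n$ is a $p^n$-th root of unity lying in the field $L_n$. It is thus an integer power of $z_n$. Hence the $d$ coordinates of $a\in\mathbb Z_p^d$ are congruent to one another modulo $p^n$, for every $n$.

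These coordinates are the images of $a$ under all the embeddings $L\to\mathbb Q_p$. They are equal, so $a\in\mathbb Q$. Taking the trace of (3.3) shows that $a$ does not depend on $c$. ∎

## 4. Habiro rings of number fields

Return to $K$ and $R=O_K[1/\Delta]$. We use the following facts, in which $(\zeta_m)$ is the compatible system of roots of unity fixed in [GSWZ].

**(H1)** [GSWZ, Definition 1.1]. An element of $\mathcal H_R$ is a family of series $f_m\in R[\zeta_m][[x]]$, where $x=q-\zeta_m$. For each prime $p$, the family satisfies
$$f_m(x+\zeta_{pm}-\zeta_m)=(\varphi_pf_{pm})(x)$$
after $p$-completion of the coefficients. Here $\varphi_p$ is the Frobenius of $R\otimes\mathbb Z_p$. The ring $\mathcal H_R|_\gamma$ is defined in the same way, using only indices prime to $\gamma$.

**(H2)** [GSWZ, Definition 1.4]. An element $f\in\mathcal H_{R,\xi}$ is a family of series $f_m\in\varepsilon_m(\xi)^{1/m}K[\zeta_m][[x]]$. Here $\varepsilon_m=c_{\zeta_m}^2$, and $c_{\zeta_m}$ is the étale Chern class map. One of the defining conditions is
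$$Q_\gamma(f):=f(q^\gamma)^\gamma f(q^{-1})\in\mathcal H_{R[1/\gamma]}|_\gamma\qquad\text{for all }\gamma\ge1 .$$

**(H3)** [GSWZ, Theorem 2]. We have $\mathcal H_{R,0}=\mathcal H_R$. Multiplication gives isomorphisms $\mathcal H_{R,\xi}\otimes_{\mathcal H_R}\mathcal H_{R,\xi'}\to\mathcal H_{R,\xi+\xi'}$.

**(H4)** [CGZ, §1.2 and Theorem 1.5]. For a number field $L$, the group $K_3(L)$ is finitely generated of rank $r_2(L)$. For all but finitely many primes $p$, the map
$$c_{\zeta_p}:K_3(L)/p\longrightarrow L(\zeta_p)^\times/L(\zeta_p)^{\times p}$$
is injective. Its image lies in the $\omega^{-1}$-eigenspace, where $\omega$ is the cyclotomic character of $\operatorname{Gal}(L(\zeta_p)/L)$. As a Chern class map, it is natural for field embeddings that preserve $\zeta_p$.

Fix a totally complex Galois number field $L\supset K$. Let $\Sigma\subset\operatorname{Gal}(L/\mathbb Q)$ be the normal subgroup generated by the products $cc'$ of two complex conjugations. All complex conjugations have the same image modulo $\Sigma$, and this image is central. So $L^\Sigma$ is the largest totally real or CM subfield of $L$, and $K_0=K\cap L^\Sigma$.

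**Lemma 4.1.** *Let $p\nmid\gamma\Delta$ split completely in $L$, and let $u$ be a unit of $\mathcal H_{R[1/\gamma]}|_\gamma$. Take $z_n=\zeta_{p^n}$. Then $F(q)=u_1(q-1)$ is arithmetic, with $\gamma\Delta$ in place of $\Delta$. Moreover $F(z_n)=u_{p^n}(0)$.*

*Proof.* Since $p$ splits completely, $\varphi_p$ is the identity. Iterating (H1) gives $F(z_n+x)=u_{p^n}(x)$. The right side is a unit of $R[1/\gamma][z_n][[x]]$. ∎

### Proof of Theorem B

Apply Lemma 4.1 with $\gamma=1$, and then Proposition 3.1. We get $(cG)(q^{-1})=q^aG(q)$ for every complex conjugation $c$ of $L$, with $a\in\mathbb Q$ independent of $c$. So $cG$ is independent of $c$. The coefficients of $G$ therefore lie in $K\cap L^\Sigma=K_0$, and $cG=\overline G$. ∎

### Proof of Theorem C

Replacing $\xi$ by a positive multiple, we may assume that $\mathcal H_{R,\xi}$ is free. Let $f$ be a generator. By (H3), there is $g\in\mathcal H_{R,-\xi}$ with $fg=1$. Then $Q_\gamma(f)Q_\gamma(g)=1$, so $Q_\gamma(f)$ is a unit of $\mathcal H_{R[1/\gamma]}|_\gamma$ for every $\gamma$.

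Let $p\nmid\Delta$ be a prime that splits completely in $L$ and is large enough for (H4). In particular $p\ge5$. Consider the unit
$$u=\frac{Q_{p+1}(f)}{Q_1(f)}=\frac{f(q^{p+1})^{p+1}}{f(q)}$$
of $\mathcal H_{R[1/(p+1)]}|_{p+1}$.

By (H2), the number $E=f_p(0)^p\in K(\zeta_p)^\times$ represents $\varepsilon_p(\xi)$. Since $\zeta_p^{p+1}=\zeta_p$, we have
$$u_p(0)\in\mu_p\cdot E .$$
The factor $\mu_p$ allows for any choice of $p$-th roots in (H2).

Let $c$ be a complex conjugation of $L$, and put $\tilde c=(c,\sigma_{-1})$. By Lemma 4.1, Proposition 3.1 applies to the expansion of $u$ at $1$. Evaluating the reflection formula at $q=\zeta_p$ gives
$$\tilde c(E)/E\in L^\times\cdot\mu_p .\tag{4.1}$$

We now work modulo $p$-th powers in $L(\zeta_p)^\times$, and write $\xi$ also for its image in $K_3(L)$. By (H4), the automorphism $(c,1)$ sends $\varepsilon_p(\xi)$ to $\varepsilon_p(c\xi)$, and $\sigma_{-1}$ inverts this class. So the class of $\tilde c(E)/E$ is
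$$\varepsilon_p(\xi+c\xi)^{-1}.$$
This class lies in the $\omega^{-1}$-eigenspace. By (4.1), it also lies in the sum of the eigenspaces for $1$ and $\omega$. These three characters are distinct because $p\ge5$. Hence $\varepsilon_p(\xi+c\xi)=1$. Since $p$ is odd, (H4) gives
$$\xi+c\xi\in pK_3(L).$$

This holds for infinitely many $p$, and $K_3(L)$ is finitely generated. Therefore $c\xi=-\xi$ in $K_3(L)\otimes\mathbb Q$, for every complex conjugation $c$. So $\xi\otimes1$ is fixed by $\Sigma$, as well as by $\operatorname{Gal}(L/K)$.

By the transfer map, $K_3(L')\otimes\mathbb Q$ is the subspace of $\operatorname{Gal}(L/L')$-invariants in $K_3(L)\otimes\mathbb Q$, for every subfield $L'$. Hence $\xi\otimes1$ comes from $K\cap L^\Sigma=K_0$.

It follows that $\ker\rho$ has rank at most $r_2(K_0)$, which gives the bound in (1). If $K_0$ is CM, then $r_2(K)=[K:K_0]\,r_2(K_0)$, so the bound is positive unless $K=K_0$. If $K_0$ is totally real, then $r_2(K_0)=0$. In that case the kernel is finite, and the bound is positive unless $K$ is totally real. This proves (1) and (2). ∎
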